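\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbf E}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Prob}{Problem}

\begin{document}

\baselineskip=17pt

\title{The thinnest maximal lacunary Beurling systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Ruzsa by constructing a maximal lacunary system of
Beurling integers with $o(\sqrt x)$ elements up to $x$. It has
$(1+o(1))\sqrt x/\log x$ generators up to $x$, which is best possible,
including the constant. We also find lacunary systems of transcendental
numbers with nearly as many generators as there are primes.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Beurling system} consists of a sequence $G$ of real generators
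$1<g_1\leq g_2\leq\ldots$, finite or tending to infinity, and the sequence $B$
of all their products $1=b_0<b_1\leq b_2\leq\ldots$, listed with multiplicity.
We write $G(x)$ and $B(x)$ for the numbers of terms up to $x$. The system is
\emph{lacunary} if $\inf(b_{i+1}-b_i)>0$. It is \emph{maximal lacunary} if,
in addition, there is no $\alpha>1$ for which $G\cup\{\alpha\}$ generates a
lacunary system.

Ruzsa \cite{R} proved that a maximal lacunary system must satisfy
$\sum g_i^{-1/2}=\infty$. He showed that the powers $n^c$ form such a system
when $1<c<2$, while the squares do not. He asked how thin a maximal lacunary
system can be, and in particular whether $B(x)=O(\sqrt x)$ can occur.

The answer is yes, and the squares are not the limit.

\begin{Th}\label{thin}
Let $\omega(x)\to\infty$ arbitrarily slowly. There is a maximal lacunary system
with $b_{i+1}-b_i\geq1$ for all $i$ such that
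\[ G(x)\sim\frac{\sqrt x}{\log x}, \]
and, for all large $x$,
\[ B(x)\leq\omega(x)\sqrt{\frac{x}{\log x}} . \]
\end{Th}

Thus half as many generators as the prime squares are enough. The next result
shows that fewer are not.

\begin{Th}\label{lower}
Suppose that a lacunary system satisfies
\begin{equation}\label{fewG}
 \limsup_{x\to\infty}\frac{G(x)\log x}{\sqrt x}<1,
\end{equation}
or, more generally,
\begin{equation}\label{fewB}
 \int_1^\infty\frac{B(x)^2}{x^2}\,dx<\infty .
\end{equation}
Then $G\cup\{\alpha\}$ generates a lacunary system for almost every $\alpha>1$.
\end{Th}

Consequently the minimum of $\limsup G(x)\log x/\sqrt x$ over all maximal
lacunary systems is exactly $1$. As for the integers, the bound
$B(x)=O\bigl(\sqrt x/(\log x)^a\bigr)$ is possible for $a<1/2$ and impossible for
$a>1/2$. Here the two theorems leave a factor $(\log\log x)^{1/2+\varepsilon}$
undecided.

\begin{Prob}
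Can $\omega(x)$ be replaced by a constant in Theorem \ref{thin}?
\end{Prob}

Theorem \ref{lower} is a refinement of the metric argument of
\cite[Theorem 3]{R}. Broucke, Kouroupis and Perfekt \cite{BKP} used an argument
of this kind to adjoin generators one at a time while keeping
$b_{i+1}-b_i\gg b_{i+1}^{-C}$. The difficulty in Theorem \ref{thin} is that
\emph{every} $\alpha$ has to be excluded; the squares exclude almost every
$\alpha$ and still are not maximal. We let random generators exclude all but a
set of small measure, and remove this set with a few carefully placed ones. This
division of labour is familiar from covering problems, see Rogers \cite{Ro}. The
random generators are sampled as in Broucke and Vindas \cite{BV}, and the greedy
choice of the others follows Lorentz \cite{Lo}.

We turn to the dense end of the scale. Lagarias \cite{La} determined the systems
of ordinary integers whose gaps are bounded both from below and from above. He
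asked whether any other real system has this property, and Ruzsa conjectured
that none has. We do not settle this conjecture. We show, however, that it becomes
false if the upper bound for the gaps is relaxed to $b_i^{o(1)}$.

\begin{Th}\label{dense}
Let $0<c\leq3$ be an irrational algebraic number. There is a system in which
every $b_i\neq1$ is transcendental, $G(x)\geq\pi(2^{-c}x)$, and
\[ \frac c2\leq b_{i+1}-b_i\leq\exp\bigl(K\sqrt{\log b_i}\bigr) . \]
The lower bound holds for all $i$, the upper bound for large $i$, and $K$ is an
absolute constant.
\end{Th}

Ruzsa's densest irrational examples \cite[Theorem 6]{R} have gaps at least $1$ and
are built from half of the primes. At the price of a smaller gap, Theorem
\ref{dense} gives $G(x)\geq ax/\log x$ for large $x$, with any $a<1$. No lacunary
system admits $a>1$, see the end of Section 4.

\section{Proof of Theorem \ref{thin}}

We shall control $B(x)$ through the generators. The next lemma, which also
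serves in Section 3, adapts a standard estimate for multiplicative functions
\cite[Chapter 0]{HT}.

\begin{Lemma}\label{count}
If $G(x)\ll\sqrt x/\log x$ for $x\geq2$, then
\[ B(x)\ll\frac{\sqrt x}{\log x}\exp\Bigl(\sum_{g\leq x}g^{-1/2}\Bigr) . \]
\end{Lemma}

\begin{proof}
Put $\psi(y)=\sum_{g^k\leq y}\log g$, so that $\psi(y)\leq G(y)\log y\ll\sqrt y$
for $y\geq1$. As $\sum_{b\leq x}\log b=\sum_{b\leq x}\psi(x/b)$, we get
\[ B(x)\log x=\sum_{b\leq x}\Bigl(\psi\Bigl(\frac xb\Bigr)+\log\frac xb\Bigr)
 \ll\sum_{b\leq x}\sqrt{\frac xb}\leq\sqrt x\prod_{g\leq x}(1-g^{-1/2})^{-1} . \]
The claim follows since $\sum1/g<\infty$.
\end{proof}

{\bf Step 1: good sets.}

We work with the logarithms of the generators. Lebesgue measure is denoted by
$\lambda$. For a finite set $S\subset[4,\infty)$ and a vector $v\in\Z^S$ put
\[ \ell(v)=\sum_{s\in S}v_ss,\qquad \|v\|=\sum_{s\in S}|v_s|s,\qquad
 w(v)=e^{-\|v\|/2} . \]
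We call $w(v)$ the \emph{weight} of $v$. The set $S$ is \emph{good} if
\[ |\ell(v)|\geq w(v)\quad\text{for all }v\neq0 . \]
A real number $\xi$ is \emph{$\delta$-covered} by $S$ if
\[ |\xi-\ell(v)|<\delta w(v)\quad\text{for some }v . \]

These notions are connected with gaps by the identity
\begin{equation}\label{sinh}
 |y-z|=2\sqrt{yz}\,\sinh\frac{|\log(y/z)|}{2}\geq\sqrt{yz}\,|\log(y/z)|
 \qquad(y,z>0).
\end{equation}
Suppose that $\{\log g:g\in G\}$ is an increasing union of good sets. Two
different products $b,b'$ have $\log(b/b')=\ell(v)$ with $v\neq0$ and
$w(v)\geq1/\sqrt{bb'}$. Hence $|b-b'|\geq1$. Suppose also that $\log\alpha$ is
$\delta$-covered by one of these sets, where $\delta\leq1$. The positive and
negative parts of the covering vector give products $b',b$ with
$|\log(\alpha b/b')|<\delta/\sqrt{bb'}$, and \eqref{sinh} yields
$|\alpha b-b'|<2\delta\sqrt\alpha$.

So the system will be maximal lacunary, with gaps at least $1$, if for every
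positive integer $n$ one of the good sets $1/n$-covers all points of $[0,n]$.

We need three estimates. Write
\[ M(S)=\sum_{s\in S}e^{-s/2},\qquad
 Z(S)=\sum_{v\in\Z^S}w(v)=\prod_{s\in S}\frac{1+e^{-s/2}}{1-e^{-s/2}} . \]
Since $2y\leq\log\frac{1+y}{1-y}\leq3y$ for $0\leq y\leq1/2$, we have
\begin{equation}\label{ZM}
 e^{2M(S)}\leq Z(S)\leq e^{3M(S)} .
\end{equation}
If $S\subset[4,U]$, then $\sum w(v)e^{\|v\|/U}$ is the same product with
$e^{-s/2}$ replaced by $e^{s/U-s/2}\leq e^{1-s/2}<1/2$. Therefore
\begin{equation}\label{tail}
 \sum_{\|v\|\geq H}w(v)\leq e^{9M(S)-H/U} .
\end{equation}

Finally, let $F(S)$ be the set of \emph{forbidden} numbers, those $s\geq4$ for
which
\[ |ks+\ell(v)|<w(v)e^{-ks/2} \]
with some integer $k\geq1$ and some $v\in\Z^S$. This set contains $S$ and
increases with $S$. If $S$ is good and $s\geq4$ is not forbidden, then
$S\cup\{s\}$ is good. For given $k$ and $v$ the solutions $s\geq u$ lie in an
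interval of length $2w(v)e^{-ku/2}/k$. Summing, we get
\begin{equation}\label{forb}
 \lambda\bigl(F(S)\cap[u,\infty)\bigr)\leq3Z(S)e^{-u/2}\qquad(u\geq4).
\end{equation}

{\bf Step 2: covering most points.}

\begin{Lemma}\label{most}
Let $U$ be an integer exceeding a suitable absolute constant,
$1/2\leq\kappa\leq3/4$ and $0<\delta\leq1$. Let $S$ be a good set with
$M(S)\leq\log U$, and put
\[ W=\sum_{v\in\Z^S,\ \|v\|\leq U/4}w(v) . \]
Let $E\subset[0,U/12]$ be measurable. There is a finite set
$T\subset(U,2U]\setminus S$ such that $S\cup T$ is good,
\begin{equation}\label{Tcount}
 |T\cap(U,u]|=\kappa\int_U^u\frac{e^{s/2}}{s}\,ds+O(U^4)\qquad(U\leq u\leq2U)
\end{equation}
with an absolute implied constant, and the points of $E$ not $\delta$-covered by
$S\cup T$ have measure at most
\[ \frac{2000\,U}{\delta W}\lambda(E)+e^{-U/3} . \]
\end{Lemma}

\begin{proof}
Let $\rho$ be the measure on $(U,2U]$ with density $\kappa e^{s/2}/s$. This
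density lies between $e^{s/2}/(4U)$ and $e^{s/2}/U$. Starting from the left, cut
$(U,2U]$ into intervals $I_1,\ldots,I_N$ of $\rho$-measure $1$ and a remainder of
$\rho$-measure less than $1$. Every piece has length at most $4Ue^{-U/2}$. Choose
points $s_i\in I_i$ independently, each distributed according to $\rho$. For every
outcome
\begin{equation}\label{mass}
 \sum_ie^{-s_i/2}\leq(1+o(1))\kappa\log2<1 .
\end{equation}

Put $S_0=S$. If $s_i\in F(S_{i-1})$, reject $s_i$ and put $S_i=S_{i-1}$;
otherwise put $S_i=S_{i-1}\cup\{s_i\}$. Then $S_N$ is good, and we set
$T=S_N\setminus S$. By \eqref{ZM} and \eqref{mass} we have $Z(S_N)\leq e^3U^3$.
Applying \eqref{forb} to each interval $[u,u+1]$ we obtain
\[ \rho(F(S_N))\leq\sum_{u=U}^{2U-1}3Z(S_N)e^{-u/2}\,\frac{e^{(u+1)/2}}{U}
 \leq101U^3 . \]
The expected number of rejections is
\[ \sum_i\Ex\,\rho\bigl(I_i\cap F(S_{i-1})\bigr)\leq\Ex\,\rho(F(S_N))\leq101U^3 . \]
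Hence with probability greater than $1/2$ there are at most $U^4$ rejections, and
then \eqref{Tcount} holds.

For the moment we disregard the rejections. Fix $\xi\in E$. In the rest of the
proof $v$ runs over the vectors in $\Z^S$ with $\|v\|\leq U/4$. As $S$ is good,
any two of the numbers $\ell(v)$ differ by at least $e^{-U/4}$. Let $R_v$ be the
set of pairs $(s,t)\in(U,2U]^2$ with
\begin{equation}\label{Rv}
 |\xi-\ell(v)-s+t|<\delta w(v)e^{-(s+t)/2} .
\end{equation}
The right side is less than $e^{-U}$, so these sets are disjoint. Let $R$ be
their union, and let $X=X(\xi)$ be the number of pairs $(i,j)$ with $i\neq j$ and
$(s_i,s_j)\in R$. Its expectation $\mu$ is the $\rho\times\rho$-measure of
$R\cap\bigcup_{i\neq j}I_i\times I_j$.

With at most one exception, the vectors $v$ satisfy
$|\xi-\ell(v)|\geq e^{-U/4}/2$, and then $R_v$ misses every square
$I_i\times I_i$. Take such a $v$ and a number $t\in[1.4U,1.6U]$. The point
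$z=t+\xi-\ell(v)$ lies in $[1.06U,1.94U]$, and \eqref{Rv} holds whenever
\[ z-\delta w(v)e^{-(z+t)/2}<s\leq z . \]
This interval has $\rho$-measure at least $\delta w(v)e^{-t/2}/(8U)$. Integrating
over $t$ and summing over $v$ we find
\[ \mu\geq(W-1)\cdot\frac{\delta}{8U}\cdot\frac1{4U}\cdot\frac U5
 =\frac{\delta(W-1)}{160\,U} . \]

Next we bound the variance. For arbitrary $t$ and $v$, and $z$ as above, the
solutions $s$ of \eqref{Rv} have $|s-z|<1$. So they lie in an interval of length
$2w(v)e^{-(z+t-1)/2}$, and the density of $\rho$ at them is at most $e^{(z+1)/2}$.
The same reasoning applies with $s$ fixed. Since $W\leq Z(S)\leq U^3$, every
horizontal or vertical section of $R$ has $\rho$-measure at most
$\sigma=6U^3e^{-U/2}$.

Two of the events $(s_i,s_j)\in R$ are independent if they have no common index.
Pairs of events with two common indices contribute at most $2\mu$ to the variance,
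and those with one common index at most $4\sigma\mu$. Thus the variance is at
most $3\mu$. By Chebyshev's inequality the probability of $X=0$ is at most
$1000U/(\delta W)$ if $W\geq2$, and this bound is trivial if $W<2$. By Fubini's
theorem and Markov's inequality,
\[ \lambda\{\xi\in E:X(\xi)=0\}\leq\frac{2000\,U}{\delta W}\lambda(E) \]
with probability at least $1/2$.

Fix an outcome with this property and with at most $U^4$ rejections. A point with
$X(\xi)>0$ is $\delta$-covered by $S\cup T$, unless it satisfies \eqref{Rv} with a
pair $(s_i,s_j)$ containing a rejected point. By \eqref{mass}, the measure of such
$\xi$ is at most $4WU^4e^{-U/2}<e^{-U/3}$.
\end{proof}

{\bf Step 3: covering the remaining points.}

\begin{Lemma}\label{rest}
For every positive integer $n$ there is a number $U_n$ with the following
property. Let $U\geq U_n$ and $V=U^2$. Let $S\subset[4,U]$ be a good set with
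$M(S)\leq\log U$, and suppose that the points of $[0,n+1]$ not $1/(2n)$-covered
by $S$ have measure at most $U^{-15}$. Then there is a set
\[ T\subset[V,V+n+1],\qquad |T|\leq2e^{V/2}/V^2, \]
such that $S\cup T$ is good and $1/n$-covers every point of $[0,n]$.
\end{Lemma}

\begin{proof}
Implied constants may depend on $n$, and $U$ is assumed to be large. Put
\[ \delta=1/n,\qquad\gamma=U^{-4},\qquad\eta=e^{-V/4} . \]
Let $E$ be the compact set of points of $[0,n]$ not $\delta$-covered by $S$; we
may assume it is nonempty. Call $v\in\Z^S$ \emph{long} if $\|v\|\geq V/4$. By
\eqref{tail}, the long vectors have total weight $\tau\leq U^9e^{-U/4}$. Observe
that
\begin{equation}\label{long}
 \xi\in E,\quad|\xi-\ell(v)|\leq\delta w(v)/2+3\eta
 \quad\Longrightarrow\quad v\text{ is long}.
\end{equation}
Indeed, $|\xi-\ell(v)|\geq\delta w(v)$, whence $w(v)\leq6n\eta<e^{-V/8}$. In
particular only long vectors can $\delta/2$-cover a point of $E^+=E+[0,2\eta]$,
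and so
\begin{equation}\label{Eplus}
 \lambda(E^+)\leq U^{-15}+\tau\leq2U^{-15} .
\end{equation}

We shall take $T=A\cup C$ and cover $E$ by differences $s-a$ with $s\in C$,
$a\in A$.

First choose $N=\lfloor\gamma e^{V/2}\rfloor$ points of $[V,V+\eta]$ one by one,
each not forbidden by $S$ together with the earlier points. This can be done,
because by \eqref{ZM} and \eqref{forb} the forbidden part always has measure
$O(U^3e^{-V/2})$, which is less than $\eta$. These points form $A$. The set
$S\cup A$ is good, so any two elements of $A$ differ by at least $e^{-V-1}$.

Put $r=\delta e^{-V-n-1}/2$. Take a set $D\subset E$ with $|D|\leq e^{2V}$ such
that each point of $E$ is at distance less than $r$ from $D$. For $\xi\in D$ let
\[ J_\xi=\xi+A+[0,r]\subset V+E^+ . \]
This is a union of $N$ disjoint intervals, hence
\begin{equation}\label{J}
 \lambda(J_\xi)=Nr\gg\gamma e^{-V/2} .
\end{equation}
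If $s\in J_\xi$ and $|\xi'-\xi|<r$, then for some $a\in A$ we have
\[ |\xi'-(s-a)|<2r\leq\delta e^{-(s+a)/2} . \]
It is therefore enough to find a set $C\subset V+E^+$, disjoint from $A$, which
meets every $J_\xi$, has at most $\gamma^2e^{V/2}$ elements, and keeps
$S\cup A\cup C$ good.

We claim that for \emph{any} set $C\subset[V,\infty)\setminus A$ with
$|C|\leq\gamma^2e^{V/2}$ and any $\xi\in D$,
\begin{equation}\label{half}
 \lambda\bigl(J_\xi\cap F(S\cup A\cup C)\bigr)\leq\lambda(J_\xi)/2 .
\end{equation}
A forbidden $s\in J_\xi$ satisfies
\[ |ks+\ell(v)+\ell(v')|<w(v)w(v')e^{-ks/2} \]
with $k\geq1$, $v\in\Z^S$, $v'\in\Z^{A\cup C}$. Each triple $(k,v,v')$ accounts
for a measure of at most $2w(v)w(v')e^{-kV/2}$. Call $v'$ \emph{simple} if it is
zero, or its only nonzero coordinate is $\pm1$ and belongs to an element of $A$.
We distinguish three cases.

\emph{Case 1:} $k\geq2$. The total contribution is $O(U^3e^{-V})$.

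\emph{Case 2:} $k=1$ and $v'$ is not simple. Since $M(A)\leq\gamma$ and
$M(C)\leq\gamma^2$, the product formula gives
$\log Z(A\cup C)=2M(A)+O(\gamma^2)$. So these $v'$ have total weight
\[ Z(A\cup C)-1-2M(A)=O(\gamma^2), \]
and the contribution is $O(U^3\gamma^2e^{-V/2})$.

\emph{Case 3:} $k=1$ and $v'$ is simple. Then $v$ must be long. Indeed, if
$\ell(v')\geq0$, then $|\ell(v)|\geq V-1$. Otherwise $\ell(v')=-a$ with $a\in A$,
and
\[ |s-a+\ell(v)|<e^{-V}<\eta,\qquad|s-a-\xi|\leq2\eta, \]
so \eqref{long} applies to $-v$. The simple vectors have total weight at most
$1+2\gamma$, hence the contribution is $O(\tau e^{-V/2})$.

All three contributions are $o(\gamma e^{-V/2})$ as $U\to\infty$, and \eqref{half}
follows from \eqref{J}.

Now we build $C$ greedily, starting from the empty set. Let $D'$ be the set of
those $\xi\in D$ for which $J_\xi$ has not yet been met. Integrate the function
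$s\mapsto|\{\xi\in D':s\in J_\xi\}|$ over the points of $V+E^+$ that are not
forbidden. By \eqref{half} the integral is at least $|D'|Nr/2$. So, by
\eqref{Eplus}, if $D'$ is nonempty, one of these points lies in at least
$\theta|D'|$ of the remaining sets $J_\xi$, where
\[ \theta=NrU^{15}/4\gg U^{11}e^{-V/2} . \]
Add this point to $C$. As $|D|\leq e^{2V}$, the set $D'$ becomes empty after at
most
\[ 1+2V/\theta\ll U^{-9}e^{V/2} \]
additions. This is less than $\gamma^2e^{V/2}=U^{-8}e^{V/2}$, so \eqref{half} was
available throughout.
\end{proof}

{\bf Step 4: the construction.}

We may assume that $\omega$ is nondecreasing. Choose numbers
$\varepsilon_j\in[0,1/4]$ with $\varepsilon_j\to0$ and $\sum\varepsilon_j=\infty$,
the divergence being so slow that
\begin{equation}\label{slow}
 \sum_{2^j<\log x}\varepsilon_j\leq\log\omega(x)
\end{equation}
for large $x$. Let $j_0$ be a large constant. Start with $S=\emptyset$ and $n=1$.
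In round $j=j_0,j_0+1,\ldots$ put $U=2^j$ and do the following.

(i) If the current $S$, $n$, $U$ satisfy the assumptions of Lemma \ref{rest}, add
to $S$ the set $T_j'$ given by that lemma and increase $n$ by $1$. If they do not,
put $T_j'=\emptyset$.

(ii) Apply Lemma \ref{most} with $\kappa=1/2+\varepsilon_j$ and $\delta=1/(2n)$,
taking for $E$ the set of points of $[0,n+1]$ not $\delta$-covered by $S$. Add the
resulting set $T_j$ to $S$.

Partial summation in \eqref{Tcount} and the bound in Lemma \ref{rest} give
\begin{equation}\label{MT}
 M(T_j)=(1/2+\varepsilon_j)\log2+O(U^4e^{-U/2}),\qquad M(T_j')\leq2U^{-4} .
\end{equation}
If $j_0$ is large, it follows by induction that $M(T_j)<0.6$, and that on reaching
(ii) we have $M(S)\leq0.6(j-j_0)+1\leq\log U$ and $n+1\leq j\leq U/12$. So
Lemma \ref{most} is always applicable.

We show that the number $W=W_j$ occurring in round $j$ satisfies
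\begin{equation}\label{Wlarge}
 W_j/2^j\to\infty .
\end{equation}
Let $S'=\bigcup_{i\leq j-7}T_i$, and regard $w(v)/Z(S')$ as a probability
distribution on $\Z^{S'}$. The mean of $|v_s|$ is
$2e^{-s/2}/(1-e^{-s})\leq3e^{-s/2}$. Hence the mean of $\|v\|$ is at most
\[ 3\sum_{i\leq j-7}2^{i+1}M(T_i)<2^j/8 . \]
By Markov's inequality, \eqref{ZM} and \eqref{MT},
\[ W_j\geq\tfrac12Z(S')\geq\tfrac12e^{2M(S')}
 \gg2^j\exp\Bigl(\sum_{i\leq j-7}\varepsilon_i\Bigr), \]
which proves \eqref{Wlarge}.

Next we show that $n$ tends to infinity. Suppose it is eventually constant, and let
$m_j$ be the measure of the set $E$ in round $j$. By Lemma \ref{most} and
\eqref{Wlarge},
\[ m_{j+1}\leq2^{-17}m_j+\exp(-2^j/3) \]
for large $j$, whence $m_j=O(2^{-16j})$. Only finitely many sets $T_j'$ are
nonempty, so $S\subset[4,2^j]$ at the start of round $j$ when $j$ is large. But
then all assumptions of Lemma \ref{rest} hold in some late round, and $n$
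increases, a contradiction.

Let $G$ consist of the numbers $e^s$, where $s$ runs over all the sets $T_j$ and
$T_j'$. By Step 1, it generates a maximal lacunary system with
$b_{i+1}-b_i\geq1$.

It remains to count. Write $u=\log x$. By \eqref{Tcount} and $\varepsilon_j\to0$,
the sets $T_j$ contribute
\[ \Bigl(\frac12+o(1)\Bigr)\int_{2^{j_0}}^u\frac{e^{s/2}}{s}\,ds+O(u^4)
 \sim\frac{e^{u/2}}{u} \]
to $G(x)$. The sets $T_j'$ contribute at most the sum of $2e^{V/2}/V^2$ over
$V=4^j\leq u$, which is $O(e^{u/2}/u^2)$. Thus $G(x)\sim\sqrt x/\log x$. From
\eqref{MT} and \eqref{slow} we get
\[ \sum_{g\leq x}g^{-1/2}\leq\frac12\log\log x+(\log2)\log\omega(x)+O(1) . \]
Lemma \ref{count} now gives $B(x)\ll\omega(x)^{\log2}\sqrt{x/\log x}$. As
$\log2<1$, this implies the stated bound for large $x$. \qed

\section{Proof of Theorem \ref{lower}}

If \eqref{fewG} holds, partial summation gives
$\sum_{g\leq x}g^{-1/2}\leq(\theta/2)\log\log x+O(1)$ with some $\theta<1$. By
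Lemma \ref{count} we have $B(x)\ll\sqrt x(\log x)^{\theta/2-1}$, which implies
\eqref{fewB}.

Assume \eqref{fewB} and put
\[ \beta_j=\sum_{e^j\leq b<e^{j+1}}b^{-1/2}\leq e^{-j/2}B(e^{j+1}) . \]
Then $Q=\sum\beta_j^2$ is finite. Fix $t>0$ and consider $\alpha=e^\xi$ with
$\xi\in[t,t+1]$. If $k\geq1$, $b,b'\in B$ and
\begin{equation}\label{close}
 |\alpha^kb-b'|<1,
\end{equation}
then by \eqref{sinh}
\[ \Bigl|k\xi-\log\frac{b'}{b}\Bigr|<\frac{e^{-kt/2}}{\sqrt{bb'}} . \]
This confines $\xi$ to an interval of length $2e^{-kt/2}/(k\sqrt{bb'})$. It also
implies $kt-1<\log(b'/b)<kt+k+1$, which leaves at most $k+4$ values for the
integer $d=\lfloor\log b'\rfloor-\lfloor\log b\rfloor$. For a given $d$, the sum of
$1/\sqrt{bb'}$ is $\sum_j\beta_j\beta_{j+d}\leq Q$ by Cauchy's inequality. So the
total length of the intervals is at most
\[ 2Q\sum_{k\geq1}\frac{k+4}{k}e^{-kt/2}<\infty . \]

Since $t>0$ was arbitrary, the Borel--Cantelli lemma shows that for almost every
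$\alpha>1$ only finitely many triples satisfy \eqref{close}. Outside a countable
set of $\alpha$ none of the differences $\alpha^kb-b'$ vanishes. Hence for almost
every $\alpha$ their absolute values have a positive lower bound.

Two terms $\alpha^ib$ and $\alpha^jb'$ of the enlarged system differ by at least
$|\alpha^{i-j}b-b'|$ if $i>j$, and by at least $|b-b'|$ if $i=j$. So this system
is lacunary. \qed

\section{Proof of Theorem \ref{dense}}

In the transcendental example of \cite{R}, arguments of Gaussian primes are shifted
by multiples of $2\pi$ until they have a suitable size. We apply the same idea to
the logarithms of all odd primes, shifting by multiples of $\log2$.

For an odd prime $p$ choose the integer $k(p)$ so that
\[ p\leq g(p)<2^cp,\qquad\text{where }g(p)=\bigl(2^{k(p)}p\bigr)^c . \]
Let $G$ consist of these numbers and $2^c$. Clearly $G(x)\geq\pi(2^{-c}x)$. Extend
$k$ completely additively and $g$ completely multiplicatively to odd positive
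integers. With $\Omega$ counting prime factors with multiplicity, we have
\begin{equation}\label{size}
 m\leq g(m)\leq2^{c\Omega(m)}m .
\end{equation}
The terms of $B$ are the numbers
\[ b=(2^km)^c,\qquad m\text{ odd},\quad k\geq k(m), \]
each occurring once, and $b\geq m$. By the Gelfond--Schneider theorem, $y^c$ is
transcendental for every positive rational $y\neq1$. So every $b\neq1$ is
transcendental.

{\bf Lower bound.} Let $b=(2^km)^c<b'=(2^{k'}m')^c$. If $k'\geq k$, then
$(b'/b)^{1/c}$ is a fraction with denominator $m$, hence at least $1+1/m$.
Therefore
\[ b'-b\geq b\log(b'/b)\geq cm\log(1+1/m)\geq c/2 . \]
If $k'<k$, then $(b/b')^{1/c}$ is a fraction with denominator $m'$ lying strictly
between $0$ and $1$. So $m'\geq3$ and the fraction is at most $1-1/m'$. Since
$c/m'\leq1$, we get
\[ b'-b\geq m'\bigl(1-e^{-c/m'}\bigr)\geq c/2 . \]

{\bf Upper bound.} Let $x$ be large, $L=\sqrt{\log x}$ and $H=\lfloor e^L\rfloor$.
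Consider the sum of $\Omega(n)$ over $H$ consecutive positive integers not
exceeding $x$. The primes above $H$ contribute at most $H\log x/\log H\ll HL$. The
others contribute at most
\[ \sum_{p\leq H}\ \sum_{a\geq1,\ p^a\leq x}\Bigl(\frac H{p^a}+1\Bigr)
 \ll H\log\log H+\pi(H)\log x\ll HL . \]
Hence one of these integers has $\Omega(n)\leq K_0L$, with an absolute constant
$K_0$.

Put $X=2^{-3K_0L-1}x$, and choose an integer $k$ such that
$z=2^{-k}x^{1/c}\in(X/2,X]$. As $z+H\leq2X\leq x$, there is an integer
$n\in(z,z+H]$ with $\Omega(n)\leq K_0L$. Write $n=2^im$ with $m$ odd, and let
$b=(2^{k+i}m)^c$. Then $b>x$, while $g(m)\leq x$ by \eqref{size}. Consequently
$k+i>k(m)$, that is, $b\in B$. Moreover
\[ b-x\leq x\bigl((1+H/z)^3-1\bigr)\ll xH/X, \]
so $b-x\leq e^{KL}$ with a suitable absolute constant $K$. Taking for $x$ a large
term of $B$ gives the upper bound. \qed

Finally we justify the remark made after Theorem \ref{dense}. In a lacunary system
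$B(x)\ll x$, so as $\sigma\to1+$ we have
\[ \sum_gg^{-\sigma}\leq\log\sum_bb^{-\sigma}\leq\log\frac1{\sigma-1}+O(1) . \]
If $G(x)\geq ax/\log x$ for large $x$, then by partial summation the left side is
at least $a\log\frac1{\sigma-1}-O(1)$. Hence $a\leq1$.

\begin{thebibliography}{9}

\bibitem{BKP}
F.~Broucke, A.~Kouroupis and K.-M.~Perfekt,
\emph{A note on Bohr's theorem for Beurling integer systems}, arXiv:2301.11782.

\bibitem{BV}
F.~Broucke and J.~Vindas,
\emph{A new generalized prime random approximation procedure and some of its
applications}, arXiv:2102.08478.

\bibitem{HT}
R.~R.~Hall and G.~Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem{La}
J.~C.~Lagarias, \emph{Beurling generalized integers with the Delone property},
Forum Math. \textbf{11} (1999), 295--312.

\bibitem{Lo}
G.~G.~Lorentz, \emph{On a problem of additive number theory},
Proc. Amer. Math. Soc. \textbf{5} (1954), 838--841.

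\bibitem{Ro}
C.~A.~Rogers, \emph{A note on coverings}, Mathematika \textbf{4} (1957), 1--6.

\bibitem{R}
I.~Z.~Ruzsa, \emph{Beurling integers with lacunarity}, arXiv:2311.11127.

\end{thebibliography}

\end{document}
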